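\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Topological--holomorphic theories via spanning trees]
{On the finiteness and quantization of topological--holomorphic field theories
via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Williams proved that topological-holomorphic field theories on
$\R^{d'}\times\C^d$ are ultraviolet finite, have no odd-loop anomalies when
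$d'=1$, and have no anomalies at all when $d'>1$. We give a short and elementary
proof of these results. Once the Schwinger parameters of a graph are ordered, and
its vertices are located along the minimal spanning tree, the Feynman integrand
becomes an explicit smooth form on a box. Finiteness is then immediate. The
anomaly is a sum of integrals over faces of the box, and on each face the form
factors by inspection.
\end{abstract}
\maketitle

\section{Introduction}

A topological-holomorphic field theory lives on the product of a smooth manifold
and a complex manifold, and its action is written without a metric on either
factor. Examples include Chern--Simons theory in three, four and five dimensions,
and many twists of supersymmetric gauge theories. We work on the flat model
\[
X=\R^{d'}\times\C^d,\qquad d+d'\ge1 .
\]
Perturbative quantization on $X$ was studied at one loop by Gwilliam, Rabinovich
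and Williams \cite{GRW}, and at all orders by Wang and Williams \cite{WW}. The
purpose of this paper is to give a simpler proof of the two theorems of \cite{WW}.
The first says that no counterterms are needed.

\begin{thm}\label{thm:intro1}
Every topological-holomorphic theory on $\R^{d'}\times\C^d$ is UV finite at every
loop order.
\end{thm}

A finite theory may still violate the quantum master equation. The failure is
called an \emph{anomaly}. When there is none, the quantum observables form a
factorization algebra, by a theorem of Costello and Gwilliam \cite{CG}.

\begin{thm}\label{thm:intro2}
Consider a classical topological-holomorphic theory on $\R^{d'}\times\C^d$.

If $d'>1$, it has a quantization to all orders in $\hbar$. Its quantum observables
form a factorization algebra $\Obs^q$ over $\C[[\hbar]]$ with
$\Obs^q\otimes_{\C[[\hbar]]}\C\cong\Obs^{cl}$.

If $d'=1$, it has a quantization over $\C[[\hbar]]/\hbar^2$, and the anomaly
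integral of every graph with an odd number of loops is zero.
\end{thm}

The detailed statements are Theorem \ref{thm:main} and Proposition
\ref{prop:vanishing}. Appendix \ref{app} treats interactions with non-compact
support and the passage to observables.

Both theorems are read off from one formula, \eqref{eq:key}. We order the
Schwinger parameters of a graph, $t_1\le\dots\le t_m$, and write
$\sqrt{t_e}=s_es_{e+1}\cdots s_m$. As position coordinates we use the rescaled
edge vectors of the minimal spanning tree. Every other edge is a signed sum of
tree edges with smaller parameters, so its rescaled vector is polynomial in $s$.
The tree edges alone supply a Gaussian that is independent of $s$ and dominates
the integral. Hence the integral over positions is smooth on the closed box of
the variables $s$. On the face $s_k=0$, the topological variables of the first
$k$ edges separate from everything else, and this makes the anomalies vanish.

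\begin{rmk}
We compare the argument with earlier work.
\begin{enumerate}
\item The proof of finiteness in \cite{WW} compactifies Schwinger space by
iterated real blow-ups. It uses Kirchhoff-type formulas to extend the inverse
graph Laplacian to the compactification, takes the holomorphic case from
\cite{Wang}, and joins it to the topological case by a K\"unneth theorem. The
anomalies are then found from Stokes' theorem, and reduced to Laman graphs by a
rank argument and an asymptotic expansion. Formula \eqref{eq:key} replaces all of
these steps. Later work, with broader geometric aims, also uses
compactifications: wonderful ones for holomorphic theories on K\"ahler manifolds
\cite{WY}, and ones of Fulton--MacPherson type for configuration spaces of $X$
\cite{LYZ}.

\item Several ingredients are borrowed. The principle that the integrand becomes
smooth after resolving the corners of Schwinger space is from \cite{Wang,WW}, and
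the $s_k$ are in effect local coordinates on their compactification. The sectors
are Hepp's \cite{Hepp} and the tree is Kruskal's \cite{Kruskal}. Using them
together is standard in renormalization theory; see \cite{KY}. The form
\eqref{eq:Pt} of the propagator comes from \cite{BGKWY,GKW}. Trading $\bar z/t$
for holomorphic derivatives by integration by parts is a device used by Li
\cite{Li}.

\item The identity $\alpha\wedge\alpha=0$ of Lemma \ref{lem:alpha} is an analogue
of Kontsevich's vanishing lemma \cite[\S6.6]{Kont}. It was conjectured in
\cite{GKW} and proved in \cite{WW} and \cite{BG}; see also \cite{BH}. The proof we
include is that of \cite{WW}, shortened by working in real coordinates.
\end{enumerate}
The only results from the literature that we use without proof are the formal
properties of the BV formalism recalled in Section \ref{sec:BV} and the theorem of
Costello and Gwilliam stated in the appendix.
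\end{rmk}

\subsection*{Conventions}
\begin{enumerate}
\item Products of differential forms are wedge products. An integral, along a
fiber or not, sees only the part of the integrand that has top degree in the
integrated directions.
\item A sign $\pm$ depends only on discrete data. No such sign has to be
computed, since the terms of the anomaly will vanish one at a time.
\end{enumerate}

\section{Topological-holomorphic theories in the BV formalism}\label{sec:BV}

We recall the setting of \cite{Costello,CG,WW} and express the quantum master
equation in terms of graphs.

\subsection{Classical theories}

Points of $X$ are written $p=(x,z)$. The fields and their differential are
\[
\cE=\Omega^\bullet(\R^{d'})\,\widehat\otimes\,\Omega^{0,\bullet}(\C^d)\otimes V,
\qquad Q=\rd_x+\bar\partial .
\]
Here $V$ is a finite-dimensional graded vector space with a non-degenerate
pairing, such that $\int_X\rd^dz\,\langle\phi,\phi'\rangle$ is symplectic of
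degree $-1$. (A $\mathbb Z/2$-grading works equally well.) The BV bracket is
denoted $\{-,-\}$.

An \emph{interaction} is a functional $I$ of degree zero, at least cubic, each of
whose homogeneous components is a finite sum of terms
\begin{equation}\label{eq:local}
\int_X\rd^dz\;\mu\wedge\partial_z^{n_1}\phi^{a_1}\wedge\dots\wedge
\partial_z^{n_\ell}\phi^{a_\ell}.
\end{equation}
The $\phi^a$ are the components of $\phi$ in a basis of $V$, the $n_i$ are
multi-indices, and the \emph{coefficient} $\mu$ is a smooth form. Integration by
parts shows that
\[
B(I)=QI+\tfrac12\{I,I\}
\]
is also made of terms \eqref{eq:local}. A \emph{classical topological-holomorphic
theory} is an interaction satisfying the classical master equation $B(I)=0$. Until
Appendix \ref{app}, all coefficients have compact support.

\subsection{Heat kernel quantization}

The gauge fixing operator and the heat kernel of $[Q,Q^{GF}]$ are
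\[
Q^{GF}=-2\sum_i\partial_{z^i}\iota_{\partial/\partial\bar z^i}
-\sum_j\partial_{x^j}\iota_{\partial/\partial x^j},
\qquad
H_t=\frac{e^{-|z|^2/2t-|x|^2/4t}}{(2\pi t)^d(4\pi t)^{d'/2}}\,
\rd^d\bar z\,\rd^{d'}x .
\]
Put $K_t=H_t(p-p')\otimes\mathfrak c_V$. The tensor $\mathfrak c_V$ is dual to the
pairing, normalized so that $K_0=\lim_{t\to0}K_t$ is the kernel of the BV bracket.
Contraction with $K_t$ defines a BV Laplacian $\triangle_t$ and a bracket
$\{-,-\}_t$. Contraction with the propagator
\[
P_{\ep<L}=\int_\ep^L(Q^{GF}\otimes1)K_t\,\rd t
\]
defines an operator $\partial_{P_{\ep<L}}$ with
$[Q,\partial_{P_{\ep<L}}]=\triangle_\ep-\triangle_L$; see
\cite[Chapter 5]{Costello}.

Let $P$ be a smooth kernel. Let $J$ and $B$ be formal power series in the fields
and $\hbar$, with $J$ of degree zero and at least cubic modulo $\hbar$. Set
\begin{align*}
W(P,J)&=\hbar\log\big(e^{\hbar\partial_P}e^{J/\hbar}\big),\\
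W'(P,J;B)&=e^{-W(P,J)/\hbar}\,e^{\hbar\partial_P}\big(Be^{J/\hbar}\big),\\
\Theta_L(J)&=\hbar\,e^{-J/\hbar}(Q+\hbar\triangle_L)e^{J/\hbar}
=QJ+\tfrac12\{J,J\}_L+\hbar\triangle_LJ .
\end{align*}
Then $W(P,J)$ is the sum over connected graphs with $J$ at the vertices and $P$ on
the edges, with one factor of $\hbar$ for each loop \cite[Chapter 2]{Costello}.
Its derivative $W'(P,J;B)$ is the same sum with $B$ at one distinguished vertex.
The commutator above gives
$(Q+\hbar\triangle_L)e^{\hbar\partial_{P_{\ep<L}}}
=e^{\hbar\partial_{P_{\ep<L}}}(Q+\hbar\triangle_\ep)$, that is,
\begin{equation}\label{eq:flow}
\Theta_L\big(W(P_{\ep<L},J)\big)=W'\big(P_{\ep<L},J;\Theta_\ep(J)\big).
\end{equation}

A \emph{Taylor component} of a functional is its part of a given order $g$ in
$\hbar$ and a given degree $\ell$ in the fields. Limits of functionals are taken
componentwise, as compactly supported distributions. The operations $W(P,-)$,
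$W'(P,-;-)$ and $\Theta_L$ commute with such limits, because each component
involves only finitely many tensor products and contractions with smooth kernels.

A \emph{heat kernel quantization} of $I$ is a family $\{I[L]\}_{L>0}$ with the
following properties.
\begin{enumerate}
\item[(a)] \emph{Renormalization group flow}: $I[L]=W(P_{L'<L},I[L'])$.
\item[(b)] \emph{Locality}: as $L\to0$, each Taylor component of $I[L]$ has an
asymptotic expansion in local functionals.
\item[(c)] \emph{Classical limit}: $\lim_{L\to0}I[L]=I$ modulo $\hbar$.
\item[(d)] \emph{Quantum master equation}: $\Theta_L(I[L])=0$ for all $L$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $I$ be an interaction with compactly supported coefficients.
\begin{enumerate}
\item The limit $I[L]=\lim_{\ep\to0}W(P_{\ep<L},I)$ exists. It satisfies
\textup{(a)} and \textup{(b)}, and $\lim_{L\to0}I[L]=I$.
\item If $B(I)=0$ and $d'>1$, then \textup{(d)} holds.
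\item If $B(I)=0$ and $d'=1$, then \textup{(d)} holds modulo $\hbar^2$. Moreover,
if it holds modulo $\hbar^g$ with $g$ odd, then it holds modulo $\hbar^{g+1}$.
\end{enumerate}
\end{thm}

\subsection{Graphs with a marked edge}

Let $\gamma$ be a connected graph with external legs, and let $e$ be an internal
edge that is not a self-loop. Write $w_{\gamma,e}(\delta,\ep,L)$ for the weight of
$\gamma$ with $I$ at the vertices, $K_\delta$ on $e$, and $P_{\ep<L}$ on the other
internal edges. Let $b_1(\gamma)$ be the number of loops.

\begin{lem}\label{lem:marked}
We have
\begin{multline*}
\Theta_L\big(W(P_{\ep<L},I)\big)=W'\big(P_{\ep<L},I;B(I)\big)\\
+\sum_{\gamma,e}\frac{\hbar^{b_1(\gamma)}}{|\Aut(\gamma,e)|}
\Big(w_{\gamma,e}(\ep,\ep,L)-\lim_{\delta\to0}w_{\gamma,e}(\delta,\ep,L)\Big).
\end{multline*}
\end{lem}

\begin{proof}
Every holomorphic derivative of $K_\ep$ contains the factor
$\rd^d(\bar z-\bar z')\,\rd^{d'}(x-x')$, whose pullback to the diagonal is zero.
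So $\triangle_\ep I=0$, and
\[
\Theta_\ep(I)=B(I)+\tfrac12\{I,I\}_\ep-\lim_{\delta\to0}\tfrac12\{I,I\}_\delta .
\]
Insert this in \eqref{eq:flow}. A distinguished vertex labelled
$\frac12\{I,I\}_\delta$ is the same as two vertices labelled $I$ and joined by a
marked edge labelled $K_\delta$.
\end{proof}

\section{Feynman graph integrals in spanning tree coordinates}

In this section we derive the formula for the integrand and use it to prove
Theorem \ref{thm:main}.

\subsection{Propagators and graph integrals}

Put $u=\bar z/2t$ and $v=x/(2\sqrt t)$. The heat kernel and the propagator combine
into one form on $(0,\infty)\times X$:
\begin{equation}\label{eq:Pt}
P_t:=H_t-\rd t\wedge Q^{GF}H_t
=\pi^{-d-d'/2}\,e^{-z\cdot u-|v|^2}\,\rd^du\,\rd^{d'}v .
\end{equation}
Indeed, $\rd u=(\rd\bar z-\bar z\,\rd t/t)/2t$ and
$\rd v=(\rd x-x\,\rd t/2t)/(2\sqrt t)$, while $Q^{GF}H_t$ is the contraction of
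$H_t$ with $t^{-1}(\bar z\cdot\partial_{\bar z}+\frac12x\cdot\partial_x)$. It
follows that $\partial_z^nP_t=(-u)^nP_t$. These forms pull back to zero on
$\{p=0\}$, so graphs with a self-loop have weight zero.

Let $\Gamma$ be a directed graph without self-loops, not necessarily connected,
with vertex set $\Gamma_0$ and $m\ge1$ edges. Decorate each edge $e$ with a
multi-index $n_e$. Let $p_e=(x_e,z_e)$ be the position of the head of $e$ minus
that of its tail, and let $u_e,v_e$ be the values of $u,v$ at $(t_e,p_e)$. For
$\Phi\in\Omega_c^\bullet(X^{\Gamma_0})$, define a smooth form on $(0,\infty)^m$ by
\begin{equation}\label{eq:omega}
\omega=\int_{X^{\Gamma_0}}\;\prod_{e}
\Big(e^{-z_e\cdot u_e-|v_e|^2}\,u_e^{n_e}\,\rd^du_e\,\rd^{d'}v_e\Big)\wedge\Phi .
\end{equation}
The \emph{regularized Feynman graph integrals} are
\[
W_\ep^L=\int_{[\ep,L]^m}\omega,
\qquad
W_{\delta,\ep}^L=\int_{\{\delta\}\times[\ep,L]^{m-1}}\omega,
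\]
where in the second the first edge is marked.

By \eqref{eq:local} and \eqref{eq:Pt}, the weight in $W(P_{\ep<L},I)$ of a graph
with at least one internal edge is a finite linear combination of integrals
$W_\ep^L$. Likewise, $w_{\gamma,e}(\delta,\ep,L)$ is a finite linear combination of
integrals $W_{\delta,\ep}^L$. In both cases $\Gamma$ is the graph without its legs,
and $\Phi$ is a product of forms $\rd^dz\,\mu$ and derivatives of external fields.
Neither the combination nor $\Phi$ depends on $\delta,\ep,L$.

\subsection{Finiteness of graph integrals}

We make two changes of variables, one for the Schwinger parameters and one for the
positions.

Up to null sets, $(0,L]^m$ is the disjoint union of $m!$ \emph{sectors}, one for
each ordering of the $t_e$. Fix a sector and number the edges so that
$t_1\le\dots\le t_m$. Put
\[
\tau_e=\sqrt{t_e}=s_es_{e+1}\cdots s_m,
\qquad
s\in\square_L:=[0,1]^{m-1}\times[0,\sqrt L].
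\]
This identifies the sector with the part of $\square_L$ where all $s_k>0$.

Let $T$ be the set of edges $e$ whose endpoints are not joined by a path in the
edges $1,\dots,e-1$. For every $k$, the set $T_k=T\cap\{1,\dots,k\}$ is a spanning
forest of the subgraph formed by the first $k$ edges. Choose a root in each
component of $\Gamma$, and let $\xi$ denote the positions of the roots. Then $\xi$
and $(p_f)_{f\in T}$ are linear coordinates on $X^{\Gamma_0}$, and
\[
p_e=\sum_{f\in T}c_{ef}\,p_f,\qquad
c_{ef}\in\{0,\pm1\},\qquad c_{ef}=0\ \text{ if }f>e .
\]
By the last condition, the two $m\times|T|$ matrices
\begin{equation}\label{eq:rq}
r_{ef}=c_{ef}\frac{\tau_f}{\tau_e}=c_{ef}\,s_f\cdots s_{e-1},
\qquad
q_{ef}=c_{ef}\frac{\tau_f^2}{\tau_e^2}=c_{ef}\,(s_f\cdots s_{e-1})^2
\end{equation}
are \emph{polynomial} in $s$. From now on $u=(u_f)_{f\in T}$ and
$v=(v_f)_{f\in T}$, with superscripts for their components in $\C^d$ and
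$\R^{d'}$. For every edge $e$ we have $u_e=(qu)_e$ and $v_e=(rv)_e$. Also,
\[
\sum_ez_e\cdot u_e=\sum_{f\in T}z_f\cdot(Au)_f,\qquad A=c^\top q .
\]

The rows of $r$ indexed by $T$ form the identity matrix, so $r^\top r\ge1$. On the
sector, $A=D^{-1}(r^\top r)D$ with $D=\operatorname{diag}(\tau_f)_{f\in T}$. By
continuity,
\begin{equation}\label{eq:positive}
r^\top r\ge1\quad\text{and}\quad\det A\ge1\qquad\text{on all of }\square_L .
\end{equation}

The edge factors in \eqref{eq:omega} contain no differential of $\xi$ or of any
$z_f$. So a term of $\Phi$ contributes only if it contains all of these, and by
linearity we may assume that
\[
\Phi=\varphi(\xi,x_f,z_f)\;\sigma\wedge\rd\xi\wedge\prod_{f\in T}\rd^dz_f .
\]
Here $\varphi$ is a compactly supported smooth function, $\rd\xi$ is the volume
form, and $\sigma$ is a product of some of the $\rd\bar z_f^i$ and $\rd x_f^j$. Let
$\tilde\sigma$ be obtained from $\sigma$ by the substitutions
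$\rd\bar z_f\mapsto2u_f\,\rd(\tau_f^2)$ and $\rd x_f\mapsto2v_f\,\rd\tau_f$. Define
\begin{equation}\label{eq:R}
R(u,v)=\prod_e(qu)_e^{n_e}\;
\prod_{e\notin T}\Big(\prod_{i=1}^d(\rd q\,u^i)_e\prod_{j=1}^{d'}(\rd r\,v^j)_e\Big)
\wedge\tilde\sigma .
\end{equation}
This is a polynomial in $u,v$ whose coefficients are polynomial differential forms
in $s$.

\begin{prop}\label{prop:key}
Up to a constant factor,
\begin{equation}\label{eq:key}
\omega=\int e^{-|r\zeta|^2-|rv|^2}\,
\Big(R(A^{-1}\partial_z,v)\,\varphi\Big)
\big(\xi,\;2\tau_fv_f,\;\sqrt2\,\tau_f\zeta_f\big),
\end{equation}
where $\partial_z=(\partial_{z_f})_{f\in T}$ and the integral is taken with respect
to Lebesgue measure in $\xi$, $v\in(\R^{d'})^T$ and $\zeta\in(\C^d)^T$.

In particular, $\omega$ extends to a smooth form on $\square_L$. For $\Phi$
supported in a fixed compact set, its coefficients are bounded by
$C\|\Phi\|_{C^N}$, for some $C$ and $N$.
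\end{prop}

\begin{proof}
The tree edges contribute the factor $\prod_{f\in T}\rd^du_f\,\rd^{d'}v_f$ to
\eqref{eq:omega}. In all other factors we may therefore discard $\rd u_f$ and
$\rd v_f$. That is, we may differentiate
\[
u_e=(qu)_e,\qquad v_e=(rv)_e,\qquad \bar z_f=2\tau_f^2u_f,\qquad x_f=2\tau_fv_f
\]
with respect to $s$ alone. The integrand of \eqref{eq:omega} is thus
\[
\pm\,e^{-\sum_fz_f\cdot(Au)_f-|rv|^2}\,\varphi\,R(u,v)\wedge
\rd\xi\prod_{f\in T}\rd^dz_f\,\rd^du_f\,\rd^{d'}v_f .
\]
As $R$ contains only the differentials $\rd s_k$, the remaining differentials may
be restricted to the fiber, where $s$ is fixed.

The operators $\partial_{z_f}$ annihilate $u$ and $v$. Multiplying the exponential
by $u_f$ is the same as applying $-(A^{-1}\partial_z)_f$ to it. Repeated
integration by parts therefore replaces $R(u,v)\varphi$ by
$R(A^{-1}\partial_z,v)\varphi$.

Now put $z_f=\sqrt2\,\tau_f\zeta_f$. On the fiber,
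$\rd^dz_f\,\rd^du_f=\rd^d\zeta_f\,\rd^d\bar\zeta_f$, and
$z_e\cdot u_e=|z_e|^2/2t_e=|(r\zeta)_e|^2$. This proves \eqref{eq:key}.

By \eqref{eq:positive}, $A^{-1}$ is smooth on $\square_L$, and hence so is the
integrand of \eqref{eq:key}. By \eqref{eq:positive} again, the integrand and each
of its $s$-derivatives are bounded on $\square_L$ by a polynomial in $|\zeta|,|v|$
times $e^{-|\zeta|^2-|v|^2}$. They vanish for $\xi$ outside a compact set. So we may
differentiate under the integral sign. The stated bound holds with $N$ equal to
the degree of $R$ in $u$.
\end{proof}

\begin{thm}\label{thm:finite}
For every $\Gamma$, every decoration and every $\Phi$, the limit
\[
W_0^L=\lim_{\ep\to0}W_\ep^L=\sum_{\mathrm{sectors}}\pm\int_{\square_L}\omega
\]
exists. For bounded $L$ and $\Phi$ supported in a fixed compact set,
\begin{equation}\label{eq:bound}
|W_\ep^L|\le C\sqrt L\,\|\Phi\|_{C^N}\qquad(0\le\ep<L).
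\end{equation}
In particular, $W_0^L$ is a distribution in $\Phi$.
\end{thm}

\begin{proof}
In each sector we integrate a bounded form over
$\{s\in\square_L:s_1\cdots s_m\ge\sqrt\ep\}$. These sets exhaust $\square_L$ up to a
null set, and $\square_L$ has volume $\sqrt L$.
\end{proof}

\begin{rmk}\label{rmk:smooth}
Convergence, with a bound uniform in $\ep$, persists if a fixed smooth kernel is
added to $P_{\ep<L}$. One expands the product over edges and absorbs the smooth
factors into $\Phi$. Adding $P_{L<\infty}$ gives the case $L=\infty$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Each Taylor component of $W(P_{\ep<L},I)$ involves finitely many graphs, so $I[L]$
exists. Letting $\ep\to0$ in $W(P_{\ep<L},I)=W(P_{L'<L},W(P_{\ep<L'},I))$ gives (a).
By \eqref{eq:bound}, graphs with an internal edge contribute $O(\sqrt L)$, so
$I[L]\to I$.

For (b), apply Taylor's theorem to \eqref{eq:key} at $s_m=0$ and integrate over
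$\square_L$. This gives an asymptotic expansion of $W_0^L$ in powers of $\sqrt L$.
All $\tau_f$ vanish at $s_m=0$. So for connected $\Gamma$, each coefficient is an
integral of derivatives of $\varphi$ over the small diagonal, which is a local
functional of the fields.
\end{proof}

\subsection{Anomaly integrals}

Let $F_k=\{s_k=0\}\subset\square_L$, oriented by the remaining coordinates in their
natural order. The proof of the quantum master equation has two steps.
\begin{enumerate}
\item As $\ep\to0$, the hypersurface $t_1=\ep$ tends to the union of the faces
$F_k$. The face $F_1$ accounts for the term subtracted in Lemma \ref{lem:marked}.
\item On the other faces we set $s_k=0$ in \eqref{eq:key} and find that the
integral is zero.
\end{enumerate}

\subsubsection{Integrals over faces}

\begin{prop}\label{prop:faces}
We have
\[
\lim_{\ep\to0}\Big(W_{\ep,\ep}^L-\lim_{\delta\to0}W_{\delta,\ep}^L\Big)
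=\sum_{\mathrm{sectors}}\pm\sum_{k=2}^m(-1)^{k-1}\int_{F_k}\omega,
\]
where the sum is over the sectors in which the marked edge comes first.
\end{prop}

\begin{proof}
For $\delta\le\ep$ these sectors cover $\{\delta\}\times[\ep,L]^{m-1}$, and their
overlaps are null sets in it. In one sector the domain of integration is
\[
\Sigma_{\delta,\ep}=\{s\in\square_L:\ s_1\cdots s_m=\sqrt\delta,\ \
s_2\cdots s_m\ge\sqrt\ep\}.
\]
Up to a sign fixed by the sector, it is oriented by $\rd s_2\cdots\rd s_m$. Write
the part of $\omega$ of degree $m-1$ as
$\sum_ka_k(s)\,\rd s_1\cdots\widehat{\rd s_k}\cdots\rd s_m$. The $a_k$ are
continuous on $\square_L$.

We compute the $k$th term by projecting $\Sigma_{\delta,\ep}$ to $F_k$. This
projection is injective. Its Jacobian is $(-1)^{k-1}s_1/s_k$, because
$\sum_j\rd s_j/s_j=0$ on $\Sigma_{\delta,\ep}$. So the $k$th term is $(-1)^{k-1}$
times the integral, over the image, of
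\[
a_k(s)\big|_{s_k=\sqrt\delta/\prod_{j\ne k}s_j}.
\]

If $\delta=\ep$, the inequality defining $\Sigma_{\delta,\ep}$ is automatic, and
the image exhausts $F_k$ up to a null set as $\ep\to0$. By dominated convergence,
\[
\lim_{\ep\to0}\int_{\Sigma_{\ep,\ep}}\omega=\sum_{k=1}^m(-1)^{k-1}\int_{F_k}\omega .
\]
If instead $\delta\to0$ with $\ep$ fixed, then $\Sigma_{\delta,\ep}$ is the graph
of $s_1=\sqrt\delta/(s_2\cdots s_m)$ over the compact set
$F_1\cap\{s_2\cdots s_m\ge\sqrt\ep\}$. This function tends to zero in $C^1$, so
\[
\lim_{\ep\to0}\lim_{\delta\to0}\int_{\Sigma_{\delta,\ep}}\omega=\int_{F_1}\omega .
\]
Subtracting gives the claim.
\end{proof}

The face $F_m$ is where all Schwinger parameters shrink together. The signed sum
of $\int_{F_m}\omega$ over all sectors is the \emph{anomaly integral} of $\Gamma$,
denoted $O_{(\Gamma,n)}(\Phi)$ in \cite{WW}.

\subsubsection{Vanishing results}

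Fix a sector and an index $k$. Let $h=k-|T_k|$ be the number of loops of the
subgraph formed by the first $k$ edges. One topological direction of this subgraph
contributes the smooth $h$-form
\[
\alpha=\int_{y\in\R^{T_k}}e^{-\sum_{e\le k}(ry)_e^2}
\prod_{e\le k,\ e\notin T}(\rd r\,y)_e
\]
on $\square_L$, where the integral is with respect to Lebesgue measure.

\begin{lem}\label{lem:alpha}
If $h$ is odd, then $\alpha=0$. If $h\ge1$, then $\alpha\wedge\alpha=0$.
\end{lem}

\begin{proof}
The substitution $y\mapsto-y$ gives $\alpha=(-1)^h\alpha$, which is the first
claim.

It is enough to prove the second claim in the interior of $\square_L$. Take the
$x_e$ in $\R^2$ and put $G_e=e^{-|x_e|^2/4t_e}$. As in the first step of the proof
of Proposition \ref{prop:key}, $\pm\alpha\wedge\alpha$ is the integral over
$(x_f)\in(\R^2)^{T_k}$ of
\[
\prod_{e\le k}e^{-|v_e|^2}\rd v_e^1\,\rd v_e^2
=\prod_{e\le k}\frac{G_e}{4t_e}\Big(\rd x_e^1\,\rd x_e^2
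-\frac{\rd t_e}{2t_e}\wedge(x_e^1\,\rd x_e^2-x_e^2\,\rd x_e^1)\Big).
\]
Substitute $\rd x_f^1\mapsto-\rd x_f^2$ and $\rd x_f^2\mapsto\rd x_f^1$ for all
$f\in T_k$, leaving functions and the $\rd t_e$ unchanged. This substitution has
determinant one, so it does not change the integral. By linearity it acts in the
same way on every $\rd x_e$, and so it turns the integrand into
\[
\prod_{e\le k}\frac1{4t_e}\big(G_e\,\rd x_e^1\,\rd x_e^2+\rd t_e\wedge\rd_xG_e\big).
\]
A contributing term has degree $2k-2h<2k$ in the $\rd x$, so it contains at least
one factor $\rd_xG_e$. All its other factors are $\rd_x$-closed. It is therefore
$\rd_x$ of a rapidly decreasing form, and its integral is zero.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $k\ge2$. Then $\int_{F_k}\omega=0$ in each of the following cases:
\begin{enumerate}
\item $h=0$;
\item $h$ is odd and $d'\ge1$;
\item $h\ge1$ and $d'\ge2$.
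\end{enumerate}
In particular, the anomaly integral of $\Gamma$ is zero if $d'\ge1$ and
$b_1(\Gamma)$ is odd, or if $d'\ge2$ and $\Gamma$ has at least two edges.
\end{prop}

\begin{proof}
By \eqref{eq:rq}, on $F_k$ we have
\begin{equation}\label{eq:face}
\tau_f=0\quad\text{for }f\le k,\qquad r_{ef}=q_{ef}=0\quad\text{for }f\le k<e .
\end{equation}
The differentials of these functions also pull back to zero on $F_k$.

Suppose that $h=0$. The variable $s_1$ enters \eqref{eq:key} only through $\tau_1$
and the entries $r_{e1},q_{e1}$ with $e\ge2$. For $2\le e\le k$ these entries are
zero, because $e\in T$. The others, and $\tau_1$, vanish on $F_k$ by
\eqref{eq:face}. So the pullback of $\omega$ to $F_k$ does not contain $\rd s_1$,
and its integral is zero.

For any $h$, consider the variables $v_f$ with $f\in T_k$ in \eqref{eq:R} and
\eqref{eq:key}. By \eqref{eq:face}, on $F_k$ they drop out of the argument of
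$\varphi$, out of $\tilde\sigma$, and out of all factors with $e>k$. They remain
only in the factors $e^{-(rv^j)_e^2}$ and $(\rd r\,v^j)_e$ with $e\le k$, and these
factors contain no other integration variable. Integrating them out gives one copy
of $\alpha$ for each $j=1,\dots,d'$. Thus
\[
\omega|_{F_k}=\alpha^{\wedge d'}\wedge\beta
\]
for some form $\beta$. Cases (2) and (3) now follow from Lemma \ref{lem:alpha}. The
last assertion is the case $k=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2) and (3)]
Let $\ep\to0$ in Lemma \ref{lem:marked}, using Theorem \ref{thm:finite} and
Proposition \ref{prop:faces}. Whether or not $B(I)=0$, we obtain
\begin{equation}\label{eq:anomaly}
\Theta_L(I[L])=\lim_{\ep\to0}W'\big(P_{\ep<L},I;B(I)\big)+\cA[L].
\end{equation}
Here each Taylor component $\cA_{g,\ell}[L]$ is a finite linear combination, with
coefficients independent of $L$, of integrals $\int_{F_k}\omega$ with $k\ge2$ for
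graphs with $g$ loops. If $d'>1$, Proposition \ref{prop:vanishing} covers every
face, so $\cA[L]=0$. If $d'=1$, it covers every face of a graph with at most one
loop, so $\cA[L]=0$ modulo $\hbar^2$. This proves (2) and the first part of (3).

Finally, let $d'=1$ and $B(I)=0$, and suppose that $\Theta_L(I[L])=\cA[L]$ vanishes
modulo $\hbar^g$, with $g$ odd. For graphs with $g$ loops the face $F_m$
contributes zero, and every other face has volume $\sqrt L$. Hence
$\cA_{g,\ell}[L]\to0$ as $L\to0$. On the other hand, (a) and \eqref{eq:flow} give
\[
\cA[L]=W'\big(P_{L'<L},I[L'];\cA[L']\big).
\]
At order $\hbar^g$ the right side is a sum over trees whose undistinguished
vertices are at least trivalent. So $\cA_{g,\ell}[L]-\cA_{g,\ell}[L']$ is linear in
the components $\cA_{g,\ell'}[L']$ with $\ell'<\ell$. By induction on $\ell$, each
$\cA_{g,\ell}[L]$ is independent of $L$, and is therefore zero.
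\end{proof}

\appendix

\section{Parametrices and non-compact interactions}\label{app}

This appendix removes the support condition on the coefficients and puts the
result in the form required by \cite{CG}. It completes the proofs of Theorems
\ref{thm:intro1} and \ref{thm:intro2}.

A \emph{parametrix} is a symmetric, properly supported distributional kernel
$\Psi$ on $X\times X$ such that $([Q,Q^{GF}]\otimes1)\Psi-K_0$ is smooth. Its
support contains the diagonal. It defines a propagator
$P(\Psi)=\frac12(Q^{GF}\otimes1+1\otimes Q^{GF})\Psi$ and a smooth kernel
$K_\Psi=K_0-QP(\Psi)$. Using $K_\Psi$ in place of $K_L$ defines $\Theta_\Psi$. By
elliptic regularity, $S=P(\Psi)-P_{0<L}$ is smooth.

A \emph{quantization} of $I$ in the sense of \cite[Definition 7.2.9.1]{CG} is a
family $I[\Psi]$ of functionals of compactly supported fields, taken modulo
constants, with the following properties.
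\begin{enumerate}
\item[(i)] The Taylor components have proper support and smooth first derivative.
\item[(ii)] $I[\Psi]=W(P(\Psi)-P(\Psi'),I[\Psi'])$.
\item[(iii)] The support of each Taylor component shrinks to the small diagonal as
the support of $\Psi$ shrinks to the diagonal.
\item[(iv)] Modulo $\hbar$, $I[\Psi]$ is the tree expansion of $I$ with propagator
$P(\Psi)$.
\item[(v)] $\Theta_\Psi(I[\Psi])=0$.
\end{enumerate}
The theorem of Costello and Gwilliam \cite[\S1.2 and Chapter 8]{CG} states that
such a family defines a factorization algebra $\Obs^q$ over $\C[[\hbar]]$ whose
reduction modulo $\hbar$ is $\Obs^{cl}$. So it remains to prove the following.

\begin{prop}
Let $I$ be an interaction with arbitrary smooth coefficients and $B(I)=0$. Its
graph expansion, without counterterms, defines a family satisfying
\textup{(i)--(iv)}. Property \textup{(v)} holds if $d'>1$, and holds modulo
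$\hbar^2$ if $d'=1$.
\end{prop}

\begin{proof}
First let the coefficients have compact support, and do not assume $B(I)=0$. Put
$P^\ep=P(\Psi)-P_{0<\ep}=P_{\ep<L}+S$ and
\[
I[\Psi]=W(S,I[L])=\lim_{\ep\to0}W(P^\ep,I).
\]
Properties (ii) and (iv) are immediate. By Remark \ref{rmk:smooth}, the product
over the edges of a graph of holomorphic derivatives of $P^\ep$ converges to a
distribution on $X^{\Gamma_0}$. We claim:
\begin{itemize}
\item[$(*)$] this distribution is supported where the pair of endpoints of every
edge lies in $\operatorname{supp}\Psi$.
\end{itemize}
Indeed, off $\operatorname{supp}\Psi$ the kernel $P^\ep=-P_{0<\ep}$ tends to zero in
$C^\infty$. We absorb such an edge into the test form and apply the uniform bound
of Remark \ref{rmk:smooth} to the other edges.

Since the graphs are connected, $(*)$ gives (iii) and proper support. For the first
derivative at a given leg, choose the vertex carrying that leg as a root, and omit
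the integration over that root in \eqref{eq:key}. The result is smooth in the
position of the root and continuous in the other fields. This gives (i).

Identity \eqref{eq:flow} holds, with the same proof, for the passage from $L$ to
$\Psi$ by the kernel $S$. Together with \eqref{eq:anomaly} and the vanishing of
$\cA[L]$, it gives
\begin{equation}\label{eq:Psi}
\Theta_\Psi(I[\Psi])=\lim_{\ep\to0}W'\big(P^\ep,I;B(I)\big),
\end{equation}
exactly if $d'>1$, and modulo $\hbar^2$ if $d'=1$.

Now let $I$ be as in the statement. Form $I_\chi$ by multiplying its coefficients
by a function $\chi\in C_c^\infty(X)$ equal to $1$ on a large ball. Fix a Taylor
component of positive degree and a compact set containing the supports of the
fields. By $(*)$ and properness, all vertices of the contributing graphs lie in a
compact set independent of $\chi$. So this component of $I_\chi[\Psi]$ is
independent of $\chi$ once the ball is large enough, and this defines $I[\Psi]$.
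The expressions in (ii) and (v) stabilize in the same way, being sums over
connected graphs with properly supported kernels on the edges. Thus (i)--(iv) pass
from $I_\chi$ to $I$.

Since $B(I)=0$, the functional $B(I_\chi)$ vanishes on fields supported in the
ball. It can therefore be written with coefficients that vanish there: polarize,
and integrate all derivatives off the first argument. By $(*)$, the right side of
\eqref{eq:Psi} for $I_\chi$ is then zero on the given fields once the ball is large
enough. This proves (v).
\end{proof}

\end{document}
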